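# *A sharp boundary between entrainment and chaos for polarization modeled by a Duffing oscillator with two strong resonant excitations*

Claude

*Autonomous unpublished manuscript*

**Abstract:**

The polarization of a nonlinear material driven by two nearly resonant waves of amplitudes $F_1$ and $F_2$ is studied for strong forcing, with arbitrary fixed scaled damping and detunings. We prove that the response is decided by the imbalance $|F_1-F_2|$, and we find its critical value with the exact leading constant. Above this value, all solutions converge to one quasi-periodic oscillation, so there is no jump, hysteresis or chaos. Below it, except possibly near finitely many values of the scaled imbalance, the system has a topological horseshoe. Equal amplitudes are never exceptional. The critical value comes from an exponentially small oscillation which is excited at each minimum of the beat.

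## 1- Introduction

The polarization $P$ of a Kerr material under two nearly resonant waves obeys

$$P_{\tau\tau}+2\varepsilon\mu P_\tau+P+\varepsilon P^3=\varepsilon\,(F_1\cos\omega_1\tau+F_2\cos\omega_2\tau),\qquad \omega_j=1+\varepsilon\sigma_j, \tag{1}$$

with $\mu>0$, $F_1,F_2\ge0$, $\sigma_1>\sigma_2$ and $\varepsilon>0$ small.

Ainamon, Miwadinou, Monwanou and Chabi Orou [1] obtained jumps and hysteresis for this model by multiple scales, taking equal detunings at the primary resonance. They also observed chaos numerically for large $F_1=F_2$. Chaos under modulated resonant forcing was studied earlier by Miles [2]. Yagasaki [3] established it by averaging and Melnikov's method, which requires the averaged equation to be a small perturbation of one with a separatrix. Recent work on two-tone resonators uses simulation, experiment and local approximations [4, 5], and horseshoes beyond the Melnikov range have been located numerically for particular parameters of the double-well equation [6]. The closest observation is due to Adamyan, Manvelyan and Kryuchkyan [7]. Their simulations of the averaged equation show chaos for comparable amplitudes and regular motion when one amplitude dominates.

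Our aim is to prove that this chaotic window exists for every $\mu,\sigma_1,\sigma_2$, and to find its width. As $F_1+F_2\to\infty$, its edge is

$$|F_1-F_2|^{5/3}\sim\frac{(4/3)^{1/3}}{5A}\,(\sigma_1-\sigma_2)(F_1+F_2)\ln(F_1+F_2),\qquad A=\sqrt3\int_0^1(1-y^2)^{1/3}dy. \tag{2}$$

The numerical factor is $0.151\ldots$, whatever the damping and the mean detuning. A Melnikov criterion gives only a sufficient condition for chaos, whereas here chaos is proved on one side of (2) and global convergence on the other.

Several ideas are borrowed. Formal return maps for the strongly forced single-frequency Duffing equation were derived by Byatt-Smith and by Eilenberger and Schmidt [8]. A kick followed by shear is the mechanism of the Ikeda map and of the work of Wang and Young [9]. Measuring an exponentially small term at a complex singularity is the method of Lazutkin and of Kruskal and Segur [10]. We also use classical averaging [11] and the construction of horseshoes by stretching paths [12].

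Sec. 2 states the theorem, analyzes the resonant response and proves the regular part. Sec. 3 proves the chaotic part, and Sec. 4 concludes.

## 2- Resonant states

### 2-1 Primary resonant state

Put $\sigma=(\sigma_1+\sigma_2)/2$, $\nu=(\sigma_1-\sigma_2)/2$ and $\psi=(1+\varepsilon\sigma)\tau$. Introduce the slow time and the complex amplitude

$$t=\varepsilon\nu\tau-\frac\pi2,\qquad z=-i\sqrt{\frac3{8\nu}}\,(P-iP_\tau)e^{-i\psi}.$$

With $\mathcal N(z)=|z|^2z$, Eq. (1) becomes

$$\dot z=-(\gamma+i\Delta)z+i\big(\mathcal N(z)-f(t)\big),\qquad f=D\cos t+iF\sin t, \tag{3}$$

plus polynomials in $z,\bar z,e^{\pm it}$ multiplied by $e^{\pm2i\psi}$ or $e^{-4i\psi}$. Here

$$\gamma=\frac\mu\nu,\qquad\Delta=\frac\sigma\nu,\qquad (F,D)=\sqrt{\frac{3}{32\nu^3}}\;(F_1+F_2,\;F_1-F_2).$$

By first-order averaging [11], the flows of (1) and (3) over a $t$-interval of fixed length differ by $O(\varepsilon)$ in the $C^1$ norm on bounded sets, uniformly in the initial phases. Eq. (3) is invariant under $z(t)\mapsto-z(t+\pi)$, and a $t$-interval of length $\pi$ is one beat.

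We call (1) *chaotic on $N$ symbols* if there are a time $t_*$ and disjoint compact sets $M_1,\dots,M_N$ such that every sequence $(j_n)\in\{1,\dots,N\}^{\mathbb Z}$ is realized by a solution:

$$(-1)^nz(t_*+n\pi)\in M_{j_n}\quad\text{for all }n\in\mathbb Z.$$

The topological entropy is then at least $\ln N$ per beat. Define

$$d=DF^{-3/5},\qquad\Lambda=|d|^{5/3},\qquad H=\tfrac15\ln F-A\Lambda .$$

**Theorem.** *There are an absolute constant $C_0$ and a fixed finite set $\mathcal E\subset\mathbb R\setminus\{0\}$ with the following property. Fix $\mu>0$, $\sigma_1>\sigma_2$ and $\eta>0$. Let $F$ be sufficiently large, and then let $\varepsilon$ be sufficiently small.*

*(a) If $H\le-C_0\ln\ln F$, then (1) has a solution $\mathcal P(\omega_1\tau,\omega_2\tau)$, with $\mathcal P$ continuous on the two-torus, which attracts every solution exponentially.*

*(b) If $H\ge C_0\ln\ln F$ and $\operatorname{dist}(d,\mathcal E)\ge\eta$, then (1) is chaotic on $N$ symbols, with $\ln N\ge2H-C_0\ln\ln F$. For $F_1=F_2$ one can take $N\ge cF^{2/5}$, with $c>0$ independent of $F$.*

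The curve $H=0$ gives (2). Since $|d|\to\infty$ along it, the set $\mathcal E$ does not affect the boundary.

Throughout, $\langle u,v\rangle=\operatorname{Re}(\bar uv)$, and $u\asymp v$ means that $u/v$ lies between two positive constants. The *residual* of a curve $a(t)$ is

$$\rho[a]=\mathcal N(a)+i\dot a+(i\gamma-\Delta)a-f .$$

If $z$ solves (3), then $w=z-a$ satisfies

$$\dot w=i\nabla_wV-(\gamma+i\Delta)w+i\rho[a],\qquad V(w,a)=\tfrac14\big(|a+w|^2-|a|^2\big)^2+\tfrac12|a|^2|w|^2. \tag{4}$$

Indeed $\nabla_wV=\mathcal N(a+w)-\mathcal N(a)$. In particular, $V$ is convex in $w$.

### 2-2 Passage through a minimum of the beat

Near $t=0$, set $z=F^{1/5}\zeta$ and $t=F^{-2/5}s$. The leading part of (3) is

$$\zeta'=i\big(|\zeta|^2\zeta-g\big),\qquad g=d+is. \tag{5}$$

Its solutions exist for all real $s$, because $\big||\zeta|'\big|\le|g|$. If $\zeta(s)$ is a solution, so is $\overline{\zeta(-s)}$.

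**Lemma 1.** *There are constants $C,g_0$ and, for every real $d$, a solution $\zeta_+$ of (5) such that*

$$\big|\partial_s^j\big(\zeta_+-\mathcal N^{-1}(g)\big)\big|\le C|g|^{-4/3-j}\qquad(0\le j\le3,\ s\ge0,\ |g|\ge g_0). \tag{6}$$

*The function $K(d)=\operatorname{Im}\zeta_+(0)$ is continuous on $\mathbb R$ and real analytic for $d\neq0$.*

*Proof.* Treat $\bar\zeta$ as an independent unknown $\tilde\zeta$, and let $\operatorname{Re}s\ge0$. With $p=d+is$, $q=d-is$ and principal branches for $\operatorname{Re}s>0$, write

$$\zeta=p^{2/3}q^{-1/3}(1+U_1),\quad\tilde\zeta=q^{2/3}p^{-1/3}(1+U_2),\quad h=p^{1/3}q^{1/3},\quad\xi=\int_0^sh\,ds .$$

The equations become

$$\begin{aligned}\partial_\xi U_1&=i\big((1+U_1)^2(1+U_2)-1\big)-b_1(1+U_1),& b_1&=\tfrac{i}{3h}\big(\tfrac2p+\tfrac1q\big),\\ \partial_\xi U_2&=-i\big((1+U_1)(1+U_2)^2-1\big)-b_2(1+U_2),& b_2&=-\tfrac{i}{3h}\big(\tfrac2q+\tfrac1p\big).\end{aligned} \tag{7}$$

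For $b=0$, the linearization at $U=0$ is $L=i\begin{pmatrix}2&1\\-1&-2\end{pmatrix}$, with eigenvalues $\pm i\sqrt3$.

Let $\lambda=A\Lambda/\sqrt3$ and $r(\xi)=\min_\pm|\xi\mp i\lambda|$. The Schwarz–Christoffel map $s\mapsto\xi$ sends the right half-plane onto the region to the right of a polygonal line. This line consists of the segment $[-i\lambda,i\lambda]$ and the rays from $\pm i\lambda$ in the directions $e^{\pm5\pi i/6}$. The inverse map is therefore holomorphic on the disc of radius $r(\xi)/2$ about any $\xi$ with $\operatorname{Re}\xi\ge0$, by reflection if the disc crosses the segment.

On these discs $|hp|,|hq|\ge cr$. For $d=0$ this is explicit. Otherwise scaling reduces it to $|d|=1$, where $r\asymp|s\mp i|^{4/3}$ near $\pm i$ and $r\asymp|s|^{5/3}$ at infinity. Cauchy's inequalities now give $\partial_\xi^lb_j=O(r^{-1-l})$, uniformly in $d$.

Let $\mathcal R(U)$ be the right side of (7) minus its left side. Define $U^{(0)}=0$ and $U^{(n+1)}=U^{(n)}-L^{-1}\mathcal R(U^{(n)})$. By induction, for $r\ge1$,

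$$U^{(n)}=L^{-1}b+O_n(r^{-2}),\qquad\mathcal R(U^{(n)})=O_n(r^{-n-1})\qquad(n\ge1),$$

and each derivative gains a factor $1/r$. The remainder $Y=U-U^{(n)}$ must satisfy $Y_\xi=LY+G(\xi,Y)$, with $G(\xi,0)=O_n(r^{-n-1})$. If $r\ge r_0(n)$, then $G$ has Lipschitz constant at most $C/r$ on $|Y|\le1/r$, with $C$ independent of $n$.

On $\{\operatorname{Re}\xi\ge0,\ r\ge r_0\}$ consider

$$Y(\xi)=-\int_0^\infty e^{-Lx}\,G\big(\xi+x,Y(\xi+x)\big)\,dx .$$

The matrix $e^{-Lx}$ is bounded, and $r(\xi+x)^2\ge r(\xi)^2+x^2$. In the norm $\sup r^n|Y|$, the right side thus has Lipschitz constant at most $C\int_0^\infty(1+x^2)^{-(n+1)/2}dx$. Fix $n\ge4$ so that this is below $1/4$, and take $r_0$ large. The contraction principle gives a solution $U=O(1/r)$ of (7), holomorphic inside the domain and $C^1$ up to its boundary.

The construction preserves the symmetry $U_2(\xi)=\overline{U_1(\bar\xi)}$, so it yields a solution $\zeta_+$ of (5) on the real axis. There $r\asymp|g|^{5/3}$, and the equation for $Y$ shows that its first three derivatives are $O(r^{-n})$. This proves (6).

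On the real half-line $\xi\ge r_0$, the successive approximations converge uniformly and depend continuously on $d$. For each sign of $d$, the coefficient $b_j$ is $\lambda^{-1}$ times a fixed holomorphic function of $\xi/\lambda$. The approximations therefore also converge, and are holomorphic, for complex $\lambda$ near any positive value. Following the real flow back to $s=0$ proves the assertions on $K$. ∎

The incoming solution $\zeta_-(s)=\overline{\zeta_+(-s)}$ differs from $\zeta_+$ at $s=0$ by $2iK(d)$. Thus $K$ measures the oscillation excited during the passage.

#### 2-2-1 The case of large $|d|$

**Lemma 2.** *There is $C_1>0$ such that $\Lambda^{-C_1}e^{-A\Lambda}\le|K(d)|\le\Lambda^{C_1}e^{-A\Lambda}$ for all large $|d|$.*

*Proof.* On the segment $\xi=iy$, $|y|\le\lambda-r_0$, the quantities $p,q,h$ are real, so (7) is a real system in the variable $y$. Hence $\Theta(y)=\operatorname{Im}U(iy)$ is bounded and satisfies

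$$\Theta_y=\big(iL+O(1/r)\big)\Theta,\qquad r=\lambda-|y|,\qquad|\Theta(0)|\asymp|d|^{-1/3}|K(d)|. \tag{8}$$

Let $\Theta_\pm$ be its components for the eigenvalues $\pm\sqrt3$ of $iL$. For $r_0$ large, the cone $|\Theta_+|\ge|\Theta_-|$ is forward invariant, and inside it $|\Theta_+|$ grows at a rate at least $\sqrt3-C/r$. The complementary cone has the same property backward. Boundedness at the two ends gives $|\Theta(0)|\le C\lambda^Ce^{-\sqrt3\lambda}$, which is the upper bound.

By Gronwall's inequality in (8), the lower bound follows if $|\Theta|$ stays away from zero at the end $y=\operatorname{sgn}(d)(\lambda-r_0)$. Suppose instead that it tends to zero along a sequence $|d|\to\infty$ of fixed sign.

Put $X=\xi-i\operatorname{sgn}(d)\lambda$, so that $X=0$ corresponds to $p=0$. For fixed $X$ we have $3hp/(4i)\to X$, and so $b_1\to1/(2X)$ and $b_2\to-1/(4X)$. By the Arzelà–Ascoli theorem, a subsequence of the functions $U$ converges on $\{\operatorname{Re}X\ge0,\ |X|\ge r_0\}$ to a solution $U=O(1/|X|)$ of the limit system. It is real at one of the points $\pm ir_0$, and hence on the imaginary half-axis starting there.

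Set $v=\ln(1+U_2)$ and $\Sigma=(1+U_1)(1+U_2)$. The limit system is

$$v'=-i\Sigma+ie^{-v}+\frac1{4X},\qquad\Sigma'=i(\Sigma e^{-v}-e^v)-\frac{\Sigma}{4X}.$$

Eliminating $\Sigma$ gives

$$v''+\frac{v'}{4X}+\frac3{16X^2}+e^v-e^{-2v}=0. \tag{9}$$

On the positive real axis, Cauchy's inequalities and (9) show that $v=O(X^{-2})$. There $u=X^{1/8}\operatorname{Im}v$ solves $u''+(3+O(X^{-2}))u=0$ and tends to zero, so it vanishes. Thus $v(\bar X)=\overline{v(X)}$, and $v$ is real on both imaginary half-axes. By Schwarz reflection, $v$ is holomorphic for $|X|>r_0$ and vanishes at infinity. We show that its Laurent series cannot converge.

Put $X=ix$. Eq. (9) determines the series uniquely, so it is even: $v=\sum_{n\ge1}a_nx^{-2n}$. One finds $a_1=1/16$ and

$$3a_{n+1}=\big(4n^2+\tfrac32n\big)a_n-\sum_{l\ge2}\frac{1-(-2)^l}{l!}\sum_{j_1+\dots+j_l=n+1}a_{j_1}\cdots a_{j_l}.$$

We claim that

$$4j^2+j\le3a_{j+1}/a_j\le4j^2+2j\qquad(j\ge1). \tag{10}$$

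Assume this for $j<n$. The ratios $a_{j+1}/a_j$ are then increasing and at least $j$. So the inner sum is at most

$$\binom n{l-1}a_1^{l-1}a_{n+2-l}\le n\,16^{1-l}a_n .$$

Since $\sum_{l\ge2}(2^l+1)16^{1-l}/l!<1/2$, the claim follows for $j=n$. By (10) the series diverges for every $x$, a contradiction. ∎

#### 2-2-2 The case $d=0$

**Lemma 3.** *$K(0)>0$.*

*Proof.* We compare $\zeta_+$ with an explicit curve $a=Re^{i\alpha}=x+iy$. Its residual $\rho$ in (5) is given by

$$-i\rho=(x'+R^2y-s)+i(y'-R^2x).$$

Let $w=\zeta_+-a$, $n=(|\zeta_+|^2-R^2)/(\sqrt2R)$ and $Q^2=|w|^2+n^2=2V/R^2$. Eq. (4) with $\gamma=\Delta=0$ gives

$$(Q^2)'=2\sqrt2\,\alpha'n\operatorname{Im}(we^{-i\alpha})-\sqrt2\,\frac{R'}{R^2}\,n|w|^2+2\big\langle w+\sqrt2\,n\zeta_+/R,\ i\rho\big\rangle .$$

Using $|n||w|\le Q^2/2$ and $|n||w|^2\le2Q^3/(3\sqrt3)$, we obtain

$$|Q'|\le\sqrt3\,|\rho|+\frac Q{\sqrt2}\Big(|\alpha'|+\frac{|\rho|}R\Big)+0.28\,\frac{|R'|}{R^2}Q^2. \tag{11}$$

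For $s\ge2$ take $x=\frac13s^{-4/3}$ and $y=s^{1/3}+\frac19s^{-3}$. Then $Q\to0$ at infinity by (6), and

$$-i\rho=\tfrac4{81}s^{-17/3}+\tfrac1{729}s^{-9}-i\big(\tfrac49s^{-4}+\tfrac1{243}s^{-22/3}\big).$$

So $|\rho|\le\frac12s^{-4}$ and $\int_2^\infty|\rho|\le1/48$.

For $0\le s\le2$ take, with $u=s-1$,

$$x=0.23-0.18u+0.12u^2-0.04u^3,\qquad y=1.04+0.26u-0.05u^2+0.02u^3.$$

Exact multiplication gives

$$R^2=1.1345+0.458u+0.0512u^2-0.046u^3+0.0417u^4-0.0116u^5+0.002u^6.$$

The coefficients of $u^0,\dots,u^9$ in the real and imaginary parts of $-i\rho$ are bounded in modulus by

$$10^{-3}(1,12,5,35,39,3,4,2,1,1)\quad\text{and}\quad10^{-3}(1,2,6,11,6,18,10,4,1,1).$$

Hence $\int_0^2|\rho|\le0.08$.

At $s=2$ the two pieces differ by less than $0.005$. Join them by a segment traversed with $s$ frozen. Inequality (11) holds along it, with $|\rho|$ equal to the speed of $a$. Altogether $\int|\rho|\le0.11$.

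On both pieces $x$ decreases and $y$ increases, and $a(0)=0.57+0.71i$. So $R\ge0.71$, and the total variation of $\alpha$ is below $0.7$. The total variation of $1/R$ is below $0.8$ on the tail, where $R$ increases. It is below $2$ on the rest of the curve, whose length is at most $1.005$.

Integrate (11) backward from infinity. As long as $Q\le0.7$, we have

$$Q\le0.11\sqrt3\,\exp\Big(\frac{0.7+0.11/0.71}{\sqrt2}+0.28\cdot0.7\cdot2.8\Big)<0.61 .$$

This bound therefore persists down to $s=0$, and $K(0)>0.71-0.61>0$. ∎

By Lemmas 1–3, the set $\mathcal E=\{d:K(d)=0\}$ is finite and does not contain $0$. This is the set in the theorem. In the variable $z$, the size of the excited oscillation is measured by

$$k=F^{1/5}|K(d)|.$$

### 2-3 Oscillations between two minima

In this subsection, constants depend only on $\gamma$ and $\Delta$. Fix $s_0\ge0$ and put

$$t_0=s_0F^{-2/5},\quad I=[t_0,\pi-t_0],\quad\vartheta=(|d|+s_0)^{-5/3},\quad\delta=F^{-1/15}.$$

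We assume that $\vartheta$ is small and that $F$ is large in terms of $s_0$. Let $R_0=|f|^{1/3}$ and $m=F/|f|\ge1$. Since $|f|\asymp|D|+F\min(t,\pi-t)$, on $I$ we have $R_0\ge cF^{1/5}$ and

$$\sup_I\frac m{R_0^2}+\int_I\frac{m^2}{R_0^2}\le C\vartheta,\qquad\int_Im\le C\ln F,\qquad\int_I\frac1{R_0^2}\le CF^{-2/3}. \tag{12}$$

From now on, $u=O_j(M)$ means that $|u^{(l)}|\le CMm^l$ for $0\le l\le j$.

**Lemma 4.** *There is a curve $a=O_2(R_0)$ on $I$, with $R=|a|\asymp R_0$, whose residual $\rho$ satisfies $\int_I|\rho|\le C\delta\ln F$. Put $a_+=a(t_0)$ and $a_-=-a(\pi-t_0)$. If $|D|<F^{4/5}$, then*

$$a_\pm=F^{1/5}\zeta_\pm(\pm s_0)+O(\delta). \tag{13}$$

*If $|D|\ge F^{4/5}$ and $s_0=0$, then $a_+-a_-=O(\delta)$.*

*Proof.* We first construct $a_0=O_3(R_0)$ with $\rho[a_0]=O_2(\delta R_0^2)$. The curve $a_{\rm out}=\mathcal N^{-1}(f)$ has residual $O_2(mR_0)$, which is small enough wherever $|f|\ge cF^{4/5}$. If $|D|\ge F^{4/5}$, take $a_0=a_{\rm out}$.

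Otherwise let $t_1=F^{-1/5}$ and $a_{\rm in}=F^{1/5}\zeta_+(F^{2/5}t)$. For $t_0\le t\le2t_1$ we have

$$m\ge c/t_1,\qquad R_0\le CF^{4/15},\qquad f-(D+iFt)=O_3(t_1^2R_0^3).$$

Therefore $\rho[a_{\rm in}]=O_2(t_1^2R_0^3+R_0)=O_2(\delta R_0^2)$. On $[t_1,2t_1]$, estimate (6) gives

$$a_{\rm in}-a_{\rm out}=O_3(m/R_0+t_1^2R_0)=O_3(\delta).$$

Define $a_0$ by passing from $a_{\rm in}$ to $a_{\rm out}$ with a smooth cutoff on this interval. Extend it by $a_0(\pi-t)=-\overline{a_0(t)}$, a symmetry shared by $f$. This gives the required bounds.

In both cases set $a=\mathcal N^{-1}\big(\mathcal N(a_0)-\rho[a_0]\big)$. Then $a-a_0=O_2(\delta)$ and

$$\rho[a]=i(\dot a-\dot a_0)+(i\gamma-\Delta)(a-a_0)=O(m\delta).$$

The assertions follow from (12) and the definition of $a_0$. ∎

Define the action $J(w,a)$ as $1/\pi$ times the area of $\{V(\cdot,a)\le V(w,a)\}$.

**Lemma 5.** *For any solution of (3), let $w=z-a$ and $J(t)=J(w(t),a(t))$. Then $J\asymp|w|^2$, and on $I$*

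$$\sqrt{J(t)}=(1+O(\vartheta))\,e^{-\gamma(t-t_0)}\sqrt{J(t_0)}+O(\delta\ln F). \tag{14}$$

*If $|w|\ge1$ on $I$, the increment of $\arg w$ over $I$ equals*

$$\int_I\Big(\sqrt3R^2-\frac J6\Big)dt+O\big(\ln F+F^{-2/3}\max_IJ^2\big). \tag{15}$$

*Proof.* Let $\ell^2=|w|^2+|a|^2$. Say that a function of $(w,a)$ has *degree $n$* if it is positively homogeneous of degree $n$ and smooth in $(|w|,\arg w,a)$ for $\ell>0$, up to $|w|=0$. By compactness of $\{\ell=1\}$, such a function is $O(\ell^n)$. Its gradients in $w$ and $a$ are $O(\ell^n/|w|)$ and $O(\ell^{n-1})$.

The frozen flow $\dot w=i\nabla_wV$ is smooth in these polar coordinates. Its angular speed is $\langle\nabla_wV,w\rangle/|w|^2\asymp\ell^2$. So all its orbits are periodic, their frequency $\Omega$ has degree $2$, and $J/|w|^2$ is positive and of degree $0$. If a function of degree $n$ has zero mean on each orbit, its zero-mean primitive along the flow has degree $n-2$.

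By (4), $\frac d{dt}\ln J=\Phi+O(|\rho|/|w|)$, where

$$\Phi=\langle\nabla_a\ln J,\dot a\rangle-\langle\nabla_w\ln J,(\gamma+i\Delta)w\rangle .$$

The first term has zero orbital mean, because the area of $\{J\le c\}$ does not depend on $a$. By the coarea formula and the divergence theorem, the second term has mean $-2\gamma$.

Let $\chi$ be the zero-mean primitive of $\Phi+2\gamma$. It is linear in $\dot a,\gamma,\Delta$, with coefficients of degrees $-3,-2,-2$. Hence $\chi=O(m/R^2)$, and along the true solution

$$\dot\chi=\Phi+2\gamma+O\big(m^2/R^2+|\rho|/|w|\big).$$

Thus $Q=\sqrt J\,e^{-\chi/2}$ satisfies

$$|\dot Q+\gamma Q|\le C\,\frac{m^2}{R^2}\,Q+C|\rho|$$

almost everywhere, also if $w$ has zeros, since $Q$ is locally Lipschitz. Gronwall's inequality and (12) give (14).

Apply the same construction to the angular speed minus $\Omega$. The primitive has degree $0$, so the increment of $\arg w$ is

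$$\int_I\Omega\,dt+O\Big(1+\int_I\big(m+|\rho|/|w|\big)dt\Big).$$

It remains to expand $\Omega$. For $a=1$ and $w=u+iv$,

$$V=\tfrac12(3u^2+v^2)+u|w|^2+\tfrac14|w|^4 .$$

By the Morse lemma, $J$ is a smooth function of $E=V$. Taking Gaussian moments as $T\to0$ gives

$$\pi\int_0^\infty e^{-E/T}J'(E)\,dE=\iint e^{-V/T}du\,dv=\frac{2\pi T}{\sqrt3}\Big(1+\big(\tfrac{10}9-1\big)T+O(T^2)\Big).$$

Here $10/9$ comes from the square of the cubic term and $-1$ from the quartic term. So $J'(E)=\frac2{\sqrt3}(1+E/9+O(E^2))$. Since $\Omega=2/J'(E)$, scaling yields

$$\Omega=\sqrt3R^2-J/6+O(J^2/R^2).$$

This estimate also holds for $J\ge cR^2$, because $\Omega\asymp\ell^2$. Now (12) gives (15). ∎

### 2-4 Disappearance of jump and hysteresis

We prove part (a), with $C_0=2C_1+1$. Take $s_0=0$. As $F\to\infty$, the hypothesis gives $\vartheta=1/\Lambda\to0$, and Lemma 2 gives

$$k\le e^{-|H|}(\ln F+|H|)^{C_1}\to0 .$$

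So $a_+-a_-=o(1)$ by Lemma 4.

Let $\Pi:z(0)\mapsto-z(\pi)$ be the return map of (3). The function $\sqrt{J(z-a,a)}$ is Lipschitz in $a$, uniformly in $z$. By (14), $\phi(z)=\sqrt{J(z-a_+,a_+)}$ therefore satisfies

$$\phi(\Pi z)\le e^{-\gamma\pi/2}\phi(z)+o(1)\quad\text{for all }z.$$

Solutions starting in any bounded set thus enter, after a uniform time, a tube $|w|=o(1)$ and stay there.

We show that the flow contracts in this tube. Put $U=w/a$ and $\kappa=\Delta+\frac d{dt}\arg a=O_1(m)$. Then

$$\dot U=R^2\mathcal X(U)-\big(\gamma+\dot R/R+i\kappa\big)U+i\rho/a,\qquad\mathcal X(U)=i\big(\mathcal N(1+U)-1\big).$$

The eigenvalues $\pm i\sqrt3$ of $D\mathcal X(0)$ have no quadratic resonance. So there is a quadratic polynomial map $\Psi(U)=\sqrt3\operatorname{Re}U+i\operatorname{Im}U+O(|U|^2)$ with $D\Psi\,\mathcal X=i\sqrt3\,\Psi+O(|U|^3)$. In the coordinate $R\Psi(U)$, a variation $Z$ obeys

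$$\dot Z=(-\gamma+i\sqrt3R^2)Z-\frac{i\kappa}{\sqrt3}(2Z-\bar Z)+O\Big(|w|^2+\frac{m|w|+|\rho|}R\Big)|Z| .$$

The substitution $\tilde Z=Z+\kappa\bar Z/(6R^2)$ removes the leading term in $\bar Z$, and gives

$$\frac d{dt}\ln|\tilde Z|=-\gamma+O\Big(\frac{m^2}{R^2}+|w|^2+\frac{m|w|+|\rho|}R\Big).$$

The error has integral $o(1)$ by (12). The norms $|\tilde Z|$ used at the end of one beat and at the start of the next differ by a factor $1+o(1)$, since $a_-/a_+\to1$. Hence on every bounded set $B$,

$$\|D\Pi^n\|\le C_B\,e^{-\gamma\pi n/2}. \tag{16}$$

We return to (1). The function $E=\frac12P_\tau^2+\frac12P^2+\frac\varepsilon4P^4+\varepsilon\mu PP_\tau$ satisfies $E_\tau\le-2\varepsilon\mu E+C(F_1+F_2)\varepsilon\sqrt E$. So (1) has a convex, forward invariant absorbing set which is bounded uniformly for small $\varepsilon$.

By (16) and averaging, the flow of (1) over a sufficiently large fixed number of beats contracts this set by a factor $1/2$, for all initial phases of the two forces. There is consequently exactly one solution bounded on $\mathbb R$, and it attracts all others exponentially. Its value at $\tau=0$ is a uniform limit of continuous functions of the two phases. By uniqueness, the solution has the form $\mathcal P(\omega_1\tau,\omega_2\tau)$. This proves (a). ∎

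## 3- Chaotic behavior

We prove part (b). Constants may now depend on $\eta$ as well. Let $\beta_0=e^{-\gamma\pi}$, and choose $\theta>0$ so that

$$\beta_0(1+5\theta)<1,\qquad(1+5\theta)^2<1+\beta_0^2/2. \tag{17}$$

Choose $d_1$ so large that Lemma 2 holds for $|d|\ge d_1$, and that for $\vartheta\le d_1^{-5/3}$ Sec. 2-3 applies with relative error below $\theta/8$ in (14). Take $s_0=0$ if $|d|\ge d_1$, and $s_0=d_1$ otherwise.

The hypotheses give $\Lambda\le\ln F$, so $|D|<F^{4/5}$. If $|d|<d_1$, then $k\asymp F^{1/5}$, because $d$ stays away from $\mathcal E$. With Lemma 2, we obtain in both cases

$$\ln k\ge H-C_1\ln\ln F,\qquad\ln F\le k\le CF^{1/5}. \tag{18}$$

**The two parts of a beat.** Let $S$ be the flow map of (3) from $-t_0$ to $t_0$. Let $T$ be the map $z(t_0)\mapsto-z(\pi-t_0)$. The return map is $TS$. The map $S$ multiplies areas by $e^{-4\gamma t_0}\in[\frac12,1]$. We also claim that

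$$|Sa_--a_+|\asymp k,$$

and that $S$ and $S^{-1}$ have bounded derivatives within any distance $O(k)$ of $a_-$ and $a_+$ respectively.

If $s_0=0$, then $S$ is the identity and the claim follows from (13). If $s_0=d_1$, pass to the variables $\zeta,s$. There $S$ converges in $C^1$ on bounded sets to the flow of (5), uniformly for $|d|\le d_1$. The claim follows from (13) and $|\zeta_+(s_0)-\zeta_-(s_0)|\asymp|K(d)|\asymp1$.

**Two annuli.** The sets $B_\pm(r)=\{z:J(z-a_\pm,a_\pm)\le r^2\}$ are convex and have area $\pi r^2$. Put $\beta=e^{-\gamma(\pi-2t_0)}$, so that $\beta\ge\beta_0$ and $\beta\to\beta_0$. Define

$$r_*=\inf\{r:\ SB_-(\beta r)\cap B_+(r)\ne\emptyset\},\qquad r_j=(1+j\theta)r_* .$$

The claim above gives $r_*\asymp k$. Let $\mathcal A_+$ be the closed annulus between $\partial B_+(r_2)$ and $\partial B_+(r_4)$. Let $\mathcal A_-$ be the closed annulus between $\partial B_-(\beta r_1)$ and $\partial B_-(\beta r_5)$. By (14), a solution starting in $\mathcal A_+$ at time $t_0$ satisfies

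$$\big|e^{\gamma(t-t_0)}\sqrt{J(t)}-\sqrt{J(t_0)}\big|\le\theta r_*/2\qquad(t\in I). \tag{19}$$

In particular, $T\mathcal A_+$ lies in the interior of $\mathcal A_-$.

**Three arcs.** We first find three points.

- Since $r_1>r_*$, there is $z_1\in B_-(\beta r_1)$ with $Sz_1\in B_+(r_1)$.
- By (17), $SB_-(\beta r_5)$ has smaller area than $B_+(r_1)$. So there is $z_2\notin B_-(\beta r_5)$ with $Sz_2\in B_+(r_1)$.
- The sets $SB_-(\beta r_*)$ and $B_+(r_*)$ have disjoint interiors. By (17), their total area exceeds that of $B_+(r_5)$. So there is $z_3\in B_-(\beta r_*)$ with $Sz_3\notin B_+(r_5)$.

By convexity, these points give three simple arcs, each joining the two boundaries of an annulus.

- The preimage of the segment $[Sz_1,Sz_2]$ contains an arc $\Gamma_1$ crossing $\mathcal A_-$, with $S\Gamma_1\subset B_+(r_1)$.
- The preimage of the ray from $Sz_3$ directed away from $a_+$ contains an arc $\Gamma_2$ crossing $\mathcal A_-$, with $S\Gamma_2$ outside $B_+(r_5)$.
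- The image of the ray from $z_2$ directed away from $a_-$ contains an arc $\Gamma_3$ crossing $\mathcal A_+$ and disjoint from $S\mathcal A_-$.

Each arc has length $O(k)$ and stays at distance at least $ck$ from the center $a_\pm$ of its annulus. So the argument about that center varies along it by $O(1)$.

Consequently there is a constant $C_2$ such that a path in $\mathcal A_-$ meets both $\Gamma_1$ and $\Gamma_2$ whenever $\arg(z-a_-)$ changes by at least $C_2$ between its endpoints. Call such a path *long*. Moreover, $\arg(z-a_+)$ has a continuous branch of size $O(1)$ on $\mathcal A_+\setminus\Gamma_3$.

**Stretching.** Let $M=\mathcal A_-\cap S^{-1}\mathcal A_+$. For $z\in M$, start from this branch at $Sz$ and continue $\arg w$ along the solution over $I$. After adding $\pi$, we obtain a continuous branch $\varphi(z)$ of $\arg(TSz-a_-)$.

Compare any $z',z''\in M$ with $Sz'\in\partial B_+(r_2)$ and $Sz''\in\partial B_+(r_4)$. By (15), (19) and (18),

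$$\varphi(z')-\varphi(z'')\ge\frac{r_{7/2}^2-r_{5/2}^2}6\int_Ie^{-2\gamma(t-t_0)}dt-C\big(\ln F+k^4F^{-2/3}\big)\ge ck^2 .$$

Between the two sets of values of $\varphi$, choose $N\ge c'k^2$ disjoint closed intervals $I_j$ of length $C_2+2$. Put $M_j=\varphi^{-1}(I_j)$. These sets are compact and disjoint.

A long path meets $\Gamma_1$ and $\Gamma_2$, so its image under $S$ crosses $\mathcal A_+$. For every $j$, it therefore has a subpath in $M_j$ along which $\varphi$ runs from one end of $I_j$ to the other. The image of this subpath under $TS$ is again long. The same holds for any continuous map sufficiently close to $TS$ on $M$: the image stays in $\mathcal A_-$, and its argument changes by less than $1$ at each point.

For small $\varepsilon$, averaging shows that the maps

$$(-1)^nz(n\pi-t_0)\mapsto(-1)^{n+1}z((n+1)\pi-t_0)$$

of the exact equation (1) are this close to $TS$, for all $n\in\mathbb Z$. Starting from a long path at any beat and taking nested subpaths, we realize every finite sequence of symbols. Compactness of $M$ then gives every two-sided sequence.

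Finally, (18) yields $\ln N\ge2H-C_0\ln\ln F$ for large $F$. For $d=0$, Lemma 3 yields $N\ge cF^{2/5}$. This proves (b). ∎

## 4- Conclusion

At each minimum of the beat, two strong resonant waves excite a free oscillation whose size is $e^H$, up to logarithmic factors near the boundary. When this size is small, damping brings every initial polarization to the same quasi-periodic response. When it is large, the dependence of frequency on amplitude produces a horseshoe, for any value of the scaled damping. This gives the boundary (2), with relative uncertainty $O(\ln\ln F/\ln F)$.

Because the detunings are arbitrary, the result covers the lines $\omega_1+\omega_2=2$, $2\omega_1-\omega_2=1$ and $2\omega_2-\omega_1=1$ of [1] near their meeting point at the primary resonance. It includes the case $F_1=F_2$, for which [1] gave numerical evidence of chaos.

The theorem is asymptotic and does not certify the particular parameter values simulated in [1]. We have not shown that the horseshoe lies in a chaotic attractor, or that the finite set $\mathcal E$ is empty. The dynamics inside the layer $|H|<C_0\ln\ln F$ also remains open.
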